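\documentclass[10pt,twocolumn]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\RM}{\mathrm{RM}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\F}{\mathbb{F}_2}
\newcommand{\pf}{\noindent\textit{Proof. }}
\newcommand{\eop}{\hfill$\square$\smallskip}

\begin{document}

\title{Recursive Decoding of Reed-Muller Codes Far Beyond Their Distance with Complexity $n\log n$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider Reed-Muller (RM) codes of length $n=2^m$ and growing order $r$. A deterministic algorithm is given that uses $n\log_2 n+o(n)$ binary operations and corrects $n^{0.71}$ random errors at any fixed code rate. Earlier algorithms of quasi-linear complexity correct $n^{1/2+o(1)}$ errors. For $\sqrt m\ll r\ll m$, the same algorithm withstands crossover probability $\exp(-1.2\,r^2/m)$, where recursive decoding has needed about $m2^{-r}$.

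The algorithm reverses the usual order of the two steps in the Plotkin construction, so that each end node sees only the errors of its own subcube. These errors are located algebraically. The analysis bounds the probability that a random set imposes dependent conditions on polynomials of a given degree, and then balances the number of end nodes against their cost.
\end{abstract}

\section{Introduction}

We ask how many random errors an RM code can correct if its decoder is limited to about $n\log n$ operations. The code $\RM(m,r)$ consists of the value tables of all Boolean polynomials of degree at most $r$ on $\F^m$. Its length, dimension, and distance are
\[
n=2^m,\qquad k=\sum_{i\le r}\binom mi,\qquad d=2^{m-r}.
\]
Throughout, $\log$ is the binary logarithm, $h$ is the binary entropy, and $m\to\infty$. We say that an algorithm \emph{corrects $t$ random errors} if, uniformly in $w\le t$, it decodes all but a vanishing fraction of the error patterns of weight $w$.

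A fixed rate $R\in(0,1)$ means that $r=m/2+O(\sqrt m)$, and hence $d=n^{1/2+o(1)}$. Such codes achieve capacity under maximum-likelihood decoding \cite{rp,as}, and so can correct a linear number of random errors. Efficient algorithms correct far fewer. They fall into three groups.

The first is \emph{majority decoding} \cite{reed}, whose behavior on random errors was studied in \cite{kri}.

The second consists of \emph{recursive} algorithms. Dumer \cite{dum} obtained complexity $O(n\log n)$ and, for fixed $r$, decoding up to crossover probability $(1-\varepsilon)/2$ with $\varepsilon$ of order $(m/d)^{1/2^r}$. He also asked which further improvements are possible at this complexity. For a fixed rate, his algorithms correct $(d\ln d)/2$ random errors \cite[Sec.~6]{dum}, \cite{dum06}. Both groups begin by adding $2^{r-1}$ or more channel symbols modulo 2, and therefore need crossover probability $O(m2^{-r})$. Projection-aggregation decoding \cite{ya} starts from similar sums; see \cite{frl} for its analysis.

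The third group is \emph{algebraic}. Saptharishi, Shpilka, and Volk \cite{ssv}, following \cite{asw} and in the spirit of error-locating pairs \cite{pel,dk}, correct every error pattern that a certain RM code of higher order corrects as an erasure pattern. In polynomial time, this gives a fraction $1/2-o(1)$ of random errors for $r=o(\sqrt m)$. For a fixed rate, the method needs erasure bounds for codes of rate $1-n^{-\Omega(1)}$. Such bounds are known for very high orders \cite{bhss}, were stated in general as conjectures in \cite{blrs}, and are the subject of the recent preprint \cite{bec}. Even with the best possible erasure bound, the method uses linear systems with about $n^{0.81}$ unknowns. Quasi-linear decoding up to capacity is known for tensor products of RM codes \cite{ass}, but not for RM codes themselves.

To our knowledge, no algorithm of quasi-linear complexity has been shown to correct $n^{1/2+\Omega(1)}$ errors at a fixed rate. We give one. Complexity below counts binary operations. Let $\omega\in(2,3]$ be such that binary $N\times N$ matrices can be multiplied in $O(N^\omega)$ operations. Unless stated otherwise, we take $\omega=2.376$ \cite{cw}.

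\begin{theorem}\label{th1}
Long RM codes of any fixed rate $R\in(0,1)$ can be decoded from $n^{0.71}$ random errors with complexity $n\log n+o(n)$. Without fast matrix multiplication, the same complexity suffices for $n^{0.68}$ errors. Complexity $O(n^{1.93})$ suffices for $n^{0.811}$ errors.
\end{theorem}

\begin{theorem}\label{th2}
Long codes $\RM(m,r)$ with $r=o(m)$ can be decoded with complexity $n\log n+o(n)$ and vanishing block error probability on a binary symmetric channel with the following crossover probability $p$:
\begin{itemize}
\item[(a)] $p=1/2-C(r+\log m)/\sqrt m$, where $C$ is an absolute constant, if $r=o(\sqrt m)$;
\item[(b)] any fixed $p<Q(\tau\sqrt\omega)$, where $Q$ is the Gaussian tail function, if $r/\sqrt m\to\tau$;
\item[(c)] $p=\exp(-\beta r^2/m)$ for any fixed $\beta>\omega/2$, if $r/\sqrt m\to\infty$.
\end{itemize}
\end{theorem}

Theorem \ref{th1} is a special case of Theorem \ref{th:lin} below, which also gives the following.

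\begin{corollary}\label{cor}
Let $r/m\to\gamma\in(0,1)$. There is $\eta=\eta(\gamma)>0$ such that $d\,n^{\eta}$ random errors can be corrected with complexity $n\log n+o(n)$. For $\gamma\ge0.83$, this complexity suffices for $n^{a}$ errors with any fixed $a<h((1-\gamma)/2)$.
\end{corollary}

Thus, at complexity $n\log n$, the number of errors corrected at a fixed rate grows from $(d\ln d)/2$ to $d^{1.42-o(1)}$. The exponents $0.811$ and $h((1-\gamma)/2)$ are those that the method of \cite{ssv} reaches with an optimal erasure bound. We do not exceed them; the gain over that method is in complexity. In particular, we do not solve the problem of correcting a constant fraction of errors at a fixed rate.

Our algorithm differs from those of \cite{dum} in two ways. It decodes the subblock of higher order first, a choice considered for short codes in \cite{kam}. It also stops at long codes of high rate, to which it applies the syndrome form of algebraic decoding due to Kopparty and Potukuchi \cite{kp}. The analysis combines a closure bound of Nie and Wang \cite{nw} with Finner's inequality, applied to flats as in Pfister \cite{pf}. What is new is the combination and its stopping rule, which makes all the algebra together cheaper than reading the received word.

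Section II describes the decomposition of RM codes. Section III gives the algorithm, and Section IV analyzes it for a general stopping rule. Theorems \ref{th1} and \ref{th2} are proved in Sections V and VI. Section VII lists what remains open.

\section{Recursive structure of RM codes}

Writing a polynomial as $f=f_0+x_1f_1$ represents each word of $\RM(M,\rho)$ in the Plotkin form $(\mathbf u,\mathbf u+\mathbf v)$, where
\[
\mathbf u\in\RM(M-1,\rho),\qquad \mathbf v\in\RM(M-1,\rho-1).
\]
The code of order $-1$ is $\{\mathbf 0\}$. We view $(M,\rho)$ as a node of a tree. Step $0$ leads to the node $(M-1,\rho)$ and to the half $x_1=0$. Step $1$ leads to $(M-1,\rho-1)$ and to the half $x_1=1$.

A path $\xi=(\xi_1,\dots,\xi_J)$ of Hamming weight $w(\xi)$ thus leads from $(m,r)$ to $(m-J,r-w(\xi))$. It also defines the subcube
\[
Z(\xi)=\{x\in\F^m:\ x_1=\xi_1,\dots,x_J=\xi_J\}.
\]
A \emph{stopping rule} is a nondecreasing integer function $L(\rho)$, $0\le\rho\le r$, with $\rho+2\le L(\rho)\le m$. A node $(M,\rho)$ is split if $\rho\ge0$ and $M>L(\rho)$. Otherwise it is an \emph{end node}.

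\begin{lemma}\label{lm:tree}
Every end node has $\rho=-1$ or $M=L(\rho)$. The subcubes of the end paths partition $\F^m$. For $\rho\ge0$, at most $\binom{m-L(\rho)}{r-\rho}$ end paths have order $\rho$.
\end{lemma}

\pf The root satisfies $M\ge L(\rho)$. If a node is split, then $M-1\ge L(\rho)$. As $L$ is nondecreasing, each descendant of nonnegative order again satisfies $M\ge L(\rho)$. This proves the first claim. The second holds since every split halves a subcube. An end path of order $\rho\ge0$ has length $m-L(\rho)$ and weight $r-\rho$, which gives the third. \eop

We shall use the notation
\[
B(M,s)=\sum_{i\le s}\binom Mi,\qquad F(M,s)=2^{-M}B(M,s).
\]
For $S\subseteq\{1,\dots,M\}$, put $x^S=\prod_{i\in S}x_i$. Let $\nu_s(x)$ be the vector $(x^S)_{|S|\le s}$, which has length $B(M,s)$. A set $E\subseteq\F^M$ is \emph{$s$-independent} if the vectors $\nu_s(x)$, $x\in E$, are linearly independent. Subsets of an $s$-independent set are $s$-independent.

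\section{Recursive decoding}

We begin with the end nodes. Let $\mathbf y$ be a word of $\RM(M,\rho)$ corrupted on a set $E$. Choose $s\ge0$ with
\begin{equation}\label{eq:deg}
2s+2\le M-\rho .
\end{equation}
A polynomial of degree less than $M$ sums to zero over $\F^M$. Therefore
\begin{equation}\label{eq:syn}
\sigma(S):=\sum_{x}y(x)\,x^S=\sum_{x\in E}x^S\quad\text{for }|S|\le2s+1 .
\end{equation}
Define matrices with rows and columns indexed by the sets of size at most $s$:
\[
H_0(S,T)=\sigma(S\cup T),\quad H_i(S,T)=\sigma(S\cup T\cup\{i\}),
\]
where $i=1,\dots,M$. The end decoder is as follows (cf.\ \cite{ssv,kp}).

\medskip
\noindent\fbox{\parbox{0.95\columnwidth}{
Algorithm $\Lambda_s(\mathbf y)$.\smallskip

1. Compute all $\sigma(S)$ and form $H_0,\dots,H_M$.

2. Find a nonsingular submatrix $H_0[I,J]$ of maximum size. If $H_0=0$, output $\mathbf y$ and stop.

3. Put $X_i=H_0[I,J]^{-1}H_i[I,J]$.

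4. Find the set $\hat E$ of all $z\in\F^M$ such that some $\mathbf a\ne\mathbf0$ satisfies $X_i\mathbf a=z_i\mathbf a$ for all $i$.

5. Invert $\mathbf y$ on $\hat E$ and output the result.}}
\medskip

\begin{lemma}\label{lm:end}
If $E$ is $s$-independent, then $\hat E=E$. The algorithm takes at most $M2^{M-1}+M^{O(1)}B(M,s)^\omega$ operations.
\end{lemma}

\pf Let $t=|E|$, and let $V$ be the matrix with rows $\nu_s(x)$, $x\in E$. Let $D_i$ be the diagonal matrix with entries $x_i$, $x\in E$. By (\ref{eq:syn}),
\[
H_0=V^TV,\qquad H_i=V^TD_iV .
\]
Since $V$ has rank $t$, it maps onto $\F^t$, and $V^T$ is injective. So $H_0$ has rank $t$.

Let $V_I$ and $V_J$ be the $t\times t$ submatrices of $V$ formed by the columns in $I$ and $J$. Both are invertible, because $V_I^TV_J=H_0[I,J]$ is. Hence $X_i=V_J^{-1}D_iV_J$. The joint eigenvalues of the $X_i$ are therefore those of the $D_i$, that is, the points of $E$.

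All sums $\sigma(S)$ are obtained by the fast M\"obius transform in $M2^{M-1}$ additions. For a matrix of size $N$, a maximal nonsingular submatrix, an inverse, and bases of the kernel and image can be found in $O(N^\omega)$ operations \cite{imh}. This covers Steps 2 and 3.

Step 4 is done in $M$ rounds. Before round $i$ we have a basis of $\F^t$ grouped into the joint eigenspaces of $X_1,\dots,X_{i-1}$. The matrix $X_i$ is idempotent and commutes with these matrices, so it is block diagonal in this basis. We compute the blocks and split each eigenspace into the kernel and the image of its block. The block sizes sum to $t$, so a round takes $O(t^\omega)$ operations. After round $M$, the labels of the nonzero eigenspaces form $\hat E$.

Indexing adds a factor polynomial in $M$ to the algebraic part. If $E$ is dependent and some step cannot be carried out, the algorithm stops with an arbitrary output. The operation count is then still valid. \eop

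Now fix a stopping rule $L(\rho)$, and degrees $s(\rho)$ that satisfy (\ref{eq:deg}) with $M=L(\rho)$. Write $\mathbf y=(\mathbf y',\mathbf y'')$ for the two halves of the input.

\medskip
\noindent\fbox{\parbox{0.95\columnwidth}{
Algorithm $\Theta^M_\rho(\mathbf y)$.\smallskip

1. If $\rho=-1$, output $\mathbf 0$.

2. If $\rho\ge0$ and $M=L(\rho)$, output $\Lambda_{s(\rho)}(\mathbf y)$.

3. Otherwise, find
\[
\hat{\mathbf u}=\Theta^{M-1}_{\rho}(\mathbf y'),\qquad
\hat{\mathbf v}=\Theta^{M-1}_{\rho-1}(\mathbf y''+\hat{\mathbf u}),
\]
and output $(\hat{\mathbf u},\hat{\mathbf u}+\hat{\mathbf v})$.}}
\medskip

\begin{lemma}\label{lm:cost}
Algorithm $\Theta^m_r$ has complexity at most
\[
nm+m^{O(1)}\sum_{\rho=0}^r\binom{m-L(\rho)}{r-\rho}B(L(\rho),s(\rho))^\omega .
\]
\end{lemma}

\pf A split of a node of length $2^M$ takes $2^M$ additions, or one per position of its subcube. A position that ends in a node of length $2^L$ passes through $m-L$ splits. It is then charged at most $L/2$ additions for the transform. This gives at most $nm$ operations in all. The second term follows from Lemmas \ref{lm:tree} and \ref{lm:end}. \eop

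\textit{Discussion.} The algorithms of \cite{dum} start with $\mathbf y'+\mathbf y''$. This halves the length but keeps nearly all errors when they are sparse. An algebraic decoder placed at the end of such a path would still need matrices as large as the total number of errors. Step 3 halves both the length and the number of errors. The price is that the order of the code does not drop on step $0$. The recursion must therefore stop while the end code can still handle the channel.

\section{Analysis of the recursive algorithm}

\subsection{Intermediate inputs}

Let $E\subseteq\F^m$ be the set of channel errors. We call $E$ \emph{good} if, for each end path $\xi$ of order $\rho\ge0$, the set $E\cap Z(\xi)$ is $s(\rho)$-independent within the cube $Z(\xi)$.

\begin{lemma}\label{lm:good}
If $E$ is good, then $\Theta^m_r$ outputs the transmitted word.
\end{lemma}

\pf We show by induction from the end nodes that the node on a path $\xi$ decodes correctly whenever its input is a codeword corrupted on $E\cap Z(\xi)$. For end nodes, this is Lemma \ref{lm:end}, or is trivial if $\rho=-1$.

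At any other node, let the input be $(\mathbf u+\mathbf e',\mathbf u+\mathbf v+\mathbf e'')$. The first call receives $\mathbf u+\mathbf e'$ and returns $\mathbf u$. The second call then receives $\mathbf v+\mathbf e''$ and returns $\mathbf v$. \eop

\subsection{Closures}

For $A\subseteq\F^M$, let $\cl_s(A)$ be the set of all $x$ for which $\nu_s(x)$ lies in the span of $\nu_s(A)$. Equivalently, $x\notin\cl_s(A)$ if and only if some polynomial of degree at most $s$ vanishes on $A$ and equals 1 at $x$. The next bound is from \cite{nw} (see also \cite{wei}). We include its short proof.

\begin{lemma}\label{lm:cl}
$|\cl_s(A)|\le|A|/F(M,s)$.
\end{lemma}

\pf Put $Y=\cl_s(A)$. Order the monomials $x^S$ by degree, and lexicographically within a degree. Let $\mathcal D$ be the family of those $S$ for which $x^S$, as a function on $Y$, is not a linear combination of earlier monomials. These monomials form a basis of the functions on $Y$, so $|\mathcal D|=|Y|$. The number of sets in $\mathcal D$ of size at most $s$ is the rank of $\nu_s(Y)$, which is at most $|A|$.

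The family $\mathcal D$ is closed under taking subsets. Indeed, let $S\notin\mathcal D$ and $i\notin S$. Multiply by $x_i$ the relation that expresses $x^S$ through earlier monomials $x^T$. Each $x^{T\cup\{i\}}$ precedes $x^{S\cup\{i\}}$, so $S\cup\{i\}\notin\mathcal D$.

By the Harris-Kleitman inequality \cite{kl}, two families $\mathcal D,\mathcal B$ that are closed under taking subsets satisfy $|\mathcal D\cap\mathcal B|\ge2^{-M}|\mathcal D||\mathcal B|$. Taking $\mathcal B=\{S:|S|\le s\}$, we get $|A|\ge|Y|F(M,s)$. \eop

\subsection{Error probability at an end node}

Lemma \ref{lm:cl} shows only that a typical error is independent of the others. We need this for all errors at all end nodes, and obtain it by raising the degree slightly.

We use Finner's inequality \cite{fin} in the following form. Let events $A_1,\dots,A_N$ be determined by independent random variables, each of which is used by at most $\Delta$ events, $\Delta\ge1$. Then
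\begin{equation}\label{eq:fin}
\Pr\Big\{\bigcap_jA_j\Big\}\le\prod_j\Pr\{A_j\}^{1/\Delta}.
\end{equation}

\begin{lemma}\label{lm:ind}
Let $E$ contain each point of $\F^M$ independently with probability $p$. Let $1\le q\le s$ and $q<M$. Put $\delta=p/F(M-q,s-q)$. Then
\[
\Pr\{E\text{ is not }s\text{-independent}\}\le2^M\delta^{\,2^q}.
\]
\end{lemma}

\pf Let $Z$ be an affine flat of codimension $q$, identified with $\F^{M-q}$ by affine coordinates. For $x\in Z$, let $A(x,Z)$ be the event that
\[
x\in\cl_{s-q}\big((E\cap Z)\setminus\{x\}\big),
\]
with the closure taken inside $Z$. Translations preserve degrees, so this event has the same probability for all $x\in Z$. Every $x$ for which it occurs belongs to $\cl_{s-q}(E\cap Z)$. By Lemma \ref{lm:cl},
\[
\Pr\{A(x,Z)\}\le\frac{\mathsf E\,|E\cap Z|}{|Z|\,F(M-q,s-q)}=\delta .
\]

Now fix $x$, and suppose that $A(x,Z)$ fails for some $Z\ni x$. Then a polynomial on $Z$ of degree at most $s-q$ equals 1 at $x$ and vanishes on $(E\cap Z)\setminus\{x\}$. Extend it to $\F^M$ without raising its degree. Then multiply it by the indicator of $Z$, which has degree $q$. The product shows that $x\notin\cl_s(E\setminus\{x\})$.

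Consequently, $x\in\cl_s(E\setminus\{x\})$ implies $A(x,Z)$ for all flats $Z\ni x$ of codimension $q$. Let $N$ be the number of these flats. Every point other than $x$ lies in
\[
N\,\frac{2^{M-q}-1}{2^M-1}\le N2^{-q}
\]
of them, and the events do not depend on whether $x\in E$. By (\ref{eq:fin}) with $\Delta=N2^{-q}$,
\[
\Pr\{x\in\cl_s(E\setminus\{x\})\}\le\delta^{\,2^q}.
\]
If $E$ is dependent, this event occurs for some $x$. The union bound completes the proof. \eop

\subsection{The stopping rule}

From now on, $q=\lceil3\log m\rceil$. We specify the algorithm by integers $K(\rho)$ and $b(\rho)$, $0\le\rho\le r$, where $K$ is nondecreasing and
\begin{equation}\label{eq:design}
K(r)\le m-2q-2,\qquad 0\le2b(\rho)\le K(\rho)-\rho .
\end{equation}
We then put
\[
L(\rho)=K(\rho)+2q+2,\qquad s(\rho)=b(\rho)+q .
\]
This is a stopping rule, and (\ref{eq:deg}) holds.

\begin{theorem}\label{th:gen}
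Suppose that for all $\rho=0,\dots,r$,
\begin{equation}\label{eq:safe}
p\le(1-1/m)\,F\big(K(\rho)+q+2,\;b(\rho)\big).
\end{equation}
Then $\Theta^m_r$ has block error probability at most $ne^{-m^2}$ on the channel with crossover probability $p$. For every $w\le pn$, it fails on a fraction at most $2ne^{-m^2}$ of the patterns of weight $w$. Its complexity is at most $nm+n^{o(1)}W$, where
\begin{equation}\label{eq:W}
W=\max_{0\le\rho\le r}\binom{m-K(\rho)}{r-\rho}B\big(K(\rho),b(\rho)\big)^\omega .
\end{equation}
\end{theorem}

\pf At an end node of length $2^L$, apply Lemma \ref{lm:ind} with $\delta\le1-1/m$ and $2^q\ge m^3$. The errors at this node are dependent with probability at most $2^Le^{-m^2}$. The lengths of the end nodes sum to $n$. So $E$ is good except with probability $P\le ne^{-m^2}$, and Lemma \ref{lm:good} applies.

Let $f_w$ be the fraction of sets of size $w$ that are not good. Subsets of good sets are good, so $f_w$ is nondecreasing in $w$. For an integer $w\le pn$, we have $\Pr\{|E|\ge w\}\ge1/2$, since the binomial median is at least $\lfloor pn\rfloor$. Hence $f_w\le2P$.

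Finally, a set of size at most $b+q$ is a union of two sets of sizes at most $b$ and $q$. Therefore
\begin{align*}
B(L,s)&\le2^{2q+2}B(K,b+q)\\
&\le2^{2q+2}B(K,q)B(K,b)\le m^{O(\log m)}B(K,b).
\end{align*}
The complexity bound now follows from Lemma \ref{lm:cost} and $L\ge K$. \eop

\section{Codes of linear order}

For real $x\ge y\ge0$ with $x>0$, define
\[
G(x,y)=x\left[1-h\!\left(\frac{x-y}{2x}\right)\right].
\]
We can write $G(x,y)=x\,g(y/x)$, where $g(z)=1-h((1-z)/2)$ is strictly convex with $g(0)=0$ and $g(1)=1$. It follows that $G$ is convex, homogeneous of degree one, and nonincreasing in $x$. Also $G(x,y)\le y$, with strict inequality for $0<y<x$.

The bound $\binom Kj\ge2^{Kh(j/K)}/(K+1)$ shows that, for integers $0\le\rho\le K\le m$ with $K\ge1$,
\begin{equation}\label{eq:tail}
F\big(K,\lfloor(K-\rho)/2\rfloor\big)\ge m^{-O(1)}\,2^{-G(K,\rho)} .
\end{equation}
Here rounding changes $Kh(j/K)$ by $O(\log m)$.

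\begin{theorem}\label{th:lin}
Let $r/m\to\gamma\in(0,1)$. Choose constants $\mu,c,\lambda$ with
\[
\gamma<\mu\le1,\qquad G(\mu,\gamma)<c<\gamma,\qquad\lambda>0 .
\]
Put $\kappa=\max\{1-c,\kappa_1,\kappa_2\}$, where
\begin{align*}
\kappa_1&=(1-\mu)\log(1+\lambda)+\omega(\mu-c),\\
\kappa_2&=(1-c)\log(1+\lambda)+(\gamma-c)\log(1/\lambda).
\end{align*}
Then, for every $\epsilon>0$, the code $\RM(m,r)$ can be decoded from $n^{1-c}$ random errors with complexity $nm+O(n^{\kappa+\epsilon})$.
\end{theorem}

\pf All expressions are continuous, so we may decrease $\mu$ slightly and assume that $\mu<1$. Put $p=n^{-c}$. Choose $c'$ with $G(\mu,\gamma)<c'<c$, as close to $c$ as needed. For large $m$,
\[
c'm<r<\mu m,\qquad G(\mu m,r)\le c'm .
\]

\emph{The stopping rule.} Let $\ell(\rho)=c'm$ for $\rho\le c'm$. On $[c'm,r]$, let $\ell$ be the affine function with $\ell(c'm)=c'm$ and $\ell(r)=\mu m$. Then $\ell$ is nondecreasing and $\ell(\rho)\ge\rho$. Moreover,
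\begin{equation}\label{eq:chord}
G(\ell(\rho),\rho)\le c'm,\qquad0\le\rho\le r .
\end{equation}
On the first piece, this follows from $G(x,y)\le y$. On the second, it holds at both ends and hence everywhere by convexity. Put $K=K(\rho)=\lceil\ell(\rho)\rceil$ and $N=K+q+2$.

\emph{The degrees.} Let $b_0=\lfloor(K-\rho)/2\rfloor$. By (\ref{eq:tail}), (\ref{eq:chord}), and the monotonicity of $G$ in $x$,
\[
F(N,b_0)\ge2^{-q-2}F(K,b_0)\ge m^{-O(1)}n^{-c'}\ge2p
\]
for large $m$. Let $b=b(\rho)\le b_0$ be the least nonnegative integer with $F(N,b)\ge2p$. Then (\ref{eq:design}) and (\ref{eq:safe}) hold for large $m$.

We claim that
\begin{equation}\label{eq:size}
B(K,b)\le m^{O(1)}\,2^{\ell(\rho)-c'm}.
\end{equation}
If $b=0$, the left side is 1, and $\ell(\rho)\ge c'm$. Otherwise, the minimality of $b$ gives
\[
B(K,b)\le(m+1)B(N,b-1)<(m+1)\,2^{N+1}p ,
\]
and $p\le n^{-c'}$. This proves (\ref{eq:size}).

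\emph{The complexity.} Consider the terms in (\ref{eq:W}). For $\rho\le c'm$, the binomial coefficient is at most $2^{m-c'm}$. By (\ref{eq:size}), the term is at most $m^{O(1)}n^{1-c'}$.

For $\rho\ge c'm$, use $\binom Ja\le(1+\lambda)^J\lambda^{-a}$. The term is then at most $m^{O(1)}2^{\phi(\rho)}$, where
\begin{align*}
\phi(\rho)={}&(m-\ell(\rho))\log(1+\lambda)+(r-\rho)\log(1/\lambda)\\
&+\omega\,(\ell(\rho)-c'm).
\end{align*}
This function is affine on $[c'm,r]$, so its maximum is at an end. As $m\to\infty$ and then $c'\to c$, the ratios $\phi(r)/m$ and $\phi(c'm)/m$ tend to $\kappa_1$ and $\kappa_2$. Theorem \ref{th:gen} completes the proof. \eop

\noindent\textit{Proof of Theorem \ref{th1}.} A fixed rate gives $\gamma=1/2$. We have
\[
h(1/9)>0.5032,\quad h(1/7)>0.5916,\quad h(1/4)>0.8112 .
\]
Apply Theorem \ref{th:lin} with the parameters in Table 1. Its last three columns are upper bounds.

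\begin{center}\small
\begin{tabular}{|c|c|c|c||c|c|c|}\hline
$\omega$&$\mu$&$c$&$\lambda$&$G(\mu,\frac12)$&$\kappa_1$&$\kappa_2$\\\hline
2.376&7/10&0.29&1/20&0.2859&0.996&0.96\\\hline
3&9/14&0.32&1/20&0.3194&0.994&0.83\\\hline
2.376&1&0.189&1&0.1888&1.927&0.82\\\hline
\end{tabular}\smallskip

Table 1. Parameters for codes of fixed rate.
\end{center}

In every row, $G(\mu,1/2)<c$. The first two rows have $\kappa<1$, and the third has $\kappa<1.93$. \eop

\noindent\textit{Proof of Corollary \ref{cor}.} Take $\lambda=1$, so that $\kappa_2=1-c$. Let $\mu$ be slightly larger than $\gamma$, and choose $c$ with $G(\mu,\gamma)<c<\gamma$. As $\mu\to\gamma$, we have $c\to\gamma$ and $\kappa\to1-\gamma<1$. Since $d=n^{1-\gamma+o(1)}$, the first claim follows with $\eta=(\gamma-c)/2$.

For the second, take $\mu=1$ and $c$ slightly larger than $G(1,\gamma)=1-h((1-\gamma)/2)$. If $\gamma\ge0.83$, then
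\[
\kappa=\omega(1-c)<2.376\,h(0.085)<1 . \eqno\square
\]

\textit{Discussion.} The weakest path is $0\dots0$. It is decoded first and keeps the full order $r$. For the first row of Table 1, it ends at about $\RM(0.7m,0.5m)$, which contains about $n^{0.41}$ errors. This node takes $n^{0.98}$ operations or fewer.

There are $n^{0.3}$ subcubes of this length, so treating all of them in the same way would take more than $n^{1.27}$ operations. This does not happen, because each step $1$ lowers the order. A lower order permits a shorter end node with fewer errors. The function $\phi$ shows that this saving makes up for the growing number of paths, except for a small loss in the exponent.

\section{Codes of sublinear order}

When $r=o(m)$, only $n^{o(1)}$ end paths have nonnegative order. All their nodes can then be given the same length.

\smallskip
\noindent\textit{Proof of Theorem \ref{th2}.} Fix $\alpha\in(0,1/\omega)$. For all $\rho$, put
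\[
K=\lfloor\alpha m\rfloor,\qquad b=\lfloor(K-r)/2\rfloor .
\]
Then (\ref{eq:design}) holds for large $m$, and
\[
W\le B(m,r)\,2^{\omega K}\le n^{\omega\alpha+o(1)} .
\]
So the complexity in Theorem \ref{th:gen} is $nm+o(n)$.

It remains to check (\ref{eq:safe}). Put $N=K+q+2\sim\alpha m$. Then $F(N,b)$ is the probability that $N$ fair bits contain at most $N/2-\Delta$ ones, where $\Delta=r/2+O(\log m)$.

(a) Each point probability of this binomial law is at most $N^{-1/2}$. Hence $F(N,b)\ge1/2-(\Delta+1)/\sqrt N$. Taking $\alpha=1/4$ gives (\ref{eq:safe}) for a suitable absolute constant $C$.

(b) By the central limit theorem, $F(N,b)\to Q(\tau/\sqrt\alpha)$. This limit exceeds $p$ if $\alpha$ is close to $1/\omega$.

(c) Here $\Delta/\sqrt N\to\infty$ and $\Delta=o(N)$. The moderate deviation theorem \cite[XVI.7]{fel} gives
\[
\ln F(N,b)\sim-2\Delta^2/N\sim-r^2/(2\alpha m).
\]
It suffices to choose $\alpha$ with $1/(2\alpha)<\beta$. \eop

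\section{Further enhancements and open problems}

The decoder succeeds on every subset of a good set. All results therefore remain true if an adversary may remove any of the channel errors before decoding.

The exponent in Theorem \ref{th1} improves with the cost of linear algebra. For example, if $\omega\le2.03$ were available, then $\mu=3/4$, $c=0.27$, and $\lambda=1/16$ would give $n^{0.73}$ errors at complexity $n\log n+o(n)$. Our estimates are asymptotic, and we make no claim about short codes.

Three problems remain. The first is to close the gap between the exponents $0.71$ and $0.811$ at quasi-linear complexity. One way would be to use the structure of the matrices $H_i$, which we treat as arbitrary.

The second is to correct a constant fraction of errors for $r\gg\sqrt m$ in polynomial time, or to show that this is hard. The end decoder $\Lambda_s$ cannot locate more than $B(M,s)$ errors. So a different end decoder, or a different method, is needed.

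The third concerns the very noisy channels of \cite{dum}. For $\log m\ll r\ll\sqrt m$, Theorem \ref{th2} needs a bias $1-2p$ of order $r/\sqrt m$, as does the method of \cite{ssv}. The capacity bound permits a bias of $n^{-1/2+o(1)}$. We do not know whether a bias $o(r/\sqrt m)$ can be handled in polynomial time.

\end{document}
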